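\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\supp}{supp}
\newcommand{\X}{\mathbf{X}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\begin{center}
{\bf\large A trace inequality behind the hyperbolic Edmonds-Rado theorem}

\vskip 4pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Gurvits's Edmonds-Rado theorem for hyperbolic
polynomials, in its three forms: for the capacity, for the mixed value and for
the hyperbolic Sinkhorn iteration. The key step is a passage to the limit in the
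inequality ``largest root $\le$ trace''. The only result about hyperbolic
polynomials that we quote is G{\aa}rding's theorem on the hyperbolicity cone.
\end{abstract}

\section{Introduction, Trace and rank}

Let $p$ be a real homogeneous polynomial of degree $n\ge1$ on $\R^m$. If
$p(d)>0$, the \emph{roots of $x$ in the direction $d$} are the zeros
$\lambda_1^d(x),\dots,\lambda_n^d(x)$ of $t\mapsto p(td-x)$. Equivalently,
\begin{equation}\label{roots}
p(d+sx)=p(d)\prod_{i=1}^n\bigl(1+s\lambda_i^d(x)\bigr).
\end{equation}
The polynomial $p$ is \emph{$e$-hyperbolic} if $p(e)>0$ and every $x\in\R^m$ has
real roots in the direction $e$. We assume this throughout. Let $N=N_e(p)$ be the
set of vectors whose roots are all nonnegative, and $C=C_e(p)$ the set of vectors
whose roots are all positive. We use the basic theorem of the subject.

\medskip\noindent
{\bf G{\aa}rding's theorem} \cite{Gar}.
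{\it The set $N$ is a closed convex cone with interior $C$. For every $d\in C$
the polynomial $p$ is $d$-hyperbolic, with $N_d(p)=N$ and $C_d(p)=C$.}

\medskip
Write $x\preceq y$ if $y-x\in N$, and let $D_x$ be the derivative along $x$.
By \eqref{roots}, the number of nonzero roots of $x$ in the direction $e$ and the
sum of its roots in a direction $d\in C$ are
\[
\Rank_p(x)=\deg_s p(e+sx),\qquad \tr_d(x)=\frac{D_xp(d)}{p(d)} .
\]
In particular $\tr_d$ is linear, and $\tr_d(d)=n$.

To a tuple $\X=(x_1,\dots,x_n)\in N^n$ we attach the polynomial
$P_\X(\alpha)=p(\sum_i\alpha_ix_i)$, the \emph{mixed value} and the
\emph{capacity}
\[
M_p(\X)=D_{x_1}\cdots D_{x_n}p,\qquad
\Capa(\X)=\inf_{\alpha_1,\dots,\alpha_n>0}
\frac{P_\X(\alpha)}{\alpha_1\cdots\alpha_n}.
\]
Put $[n]=\{1,\dots,n\}$ and $x_S=\sum_{i\in S}x_i$. The
\emph{Edmonds-Rado condition} is
\begin{equation}\label{ER}
\Rank_p(x_S)\ge|S|\qquad\text{for all }S\subseteq[n].
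\end{equation}
The main result of Gurvits's paper \cite{G1} (Proposition 2.2 and Theorem 2.12
there) says that \eqref{ER} is equivalent to $\Capa(\X)>0$, and that a hyperbolic
version of Sinkhorn's iteration detects this property. The equivalence with
$M_p(\X)>0$ was left conditional in \cite{G1} and established in \cite{G2}.
All of these statements are proved below, in Theorems \ref{main} and \ref{sink}.

\begin{example}
Take $p=\det$ on hermitian matrices and $e=I$. Then $N$ is the positive
semidefinite cone, $\Rank_p$ is the usual rank, $\tr_B(A)=\tr(B^{-1}A)$, and
$M_p$ is the mixed discriminant. On diagonal matrices $M_p$ is the permanent and
\eqref{ER} is Hall's marriage condition.
\end{example}

The argument rests on three immediate consequences of \eqref{roots}.

\begin{proposition}\label{basic}
Let $d\in C$ and $x,y\in N$.
\begin{enumerate}
\item[\rm(a)] $x\preceq\tr_d(x)\,d$.
\item[\rm(b)] $0\le p(y)\le p(y+x)$.
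\item[\rm(c)] If $x\preceq cy$ for some $c\ge0$, then
$\deg_s p(d+sx)\le\Rank_p(y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In the direction $d$, the roots of $\tr_d(x)d-x$ are the numbers
$\tr_d(x)-\lambda_i^d(x)\ge0$.

(b) By \eqref{roots}, $0<p(d)\le p(d+x)$. Take $d=y+\varepsilon e$ and let
$\varepsilon\downarrow0$.

(c) Choose $K\ge c$ with $d\preceq Ke$. For $s\ge0$ we have
$d+sx\preceq K(e+sy)$, so (b) gives $0<p(d+sx)\le K^np(e+sy)$. Compare degrees.
\end{proof}

Part (c) with $d=e$ shows that the rank is monotone on $N$. Taking $y=x$, and
then exchanging the roles of $d$ and $e$, we see that $\Rank_p(x)$ counts the
nonzero roots of $x\in N$ in every direction $d\in C$.

\section{Ranks for a derivative, Positivity of mixed forms}

We first recall how positivity has been deduced from \eqref{ER} before.

\begin{description}
\item[Ordered roots and the van der Waerden inequality.]
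In \cite{G1}, $\Capa(\X)>0$ is derived from the monotonicity of each ordered root
with respect to $\preceq$, by an argument taken from \cite{GS}. To reach the
mixed value from there, one adds Gurvits's later inequality
$M_p(\X)\ge\frac{n!}{n^n}\Capa(\X)$ \cite{G3}.

\item[Determinantal representations.]
The closest earlier proof is that of \cite[Theorem 2.2]{G2}, an induction on the
degree. Its inductive step passes to matrices through the Lax conjecture
\cite{HV,LPR} and then uses a special case of Rado's theorem.

\item[Discrete convexity and Hodge theory.]
The criterion can also be extracted from Br\"and\'en's theorem that supports of
stable polynomials are jump systems \cite{B1,B2}, together with the theory of
polymatroids. Hu and Xiao proved it for nef classes by a theorem of Hodge index
type \cite{HX1}, and extended it to Lorentzian polynomials \cite{HX2}.
\end{description}

We use none of these tools. We keep the induction on the degree from \cite{G2},
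and obtain its step from Proposition \ref{basic}(a). The induction stays within
the class of hyperbolic polynomials because of a classical consequence of Rolle's
theorem (see \cite{Gar} and \cite[Theorem 3.1]{B3}), whose proof we include.

\begin{lemma}\label{rolle}
Let $n\ge2$, $x\in N$ and $q=D_xp$. If $\Rank_p(x)=0$, then $q\equiv0$.
Otherwise $q$ is $e$-hyperbolic and $N\subseteq N_e(q)$.
\end{lemma}

\begin{proof}
We have $q(d)=p(d)\tr_d(x)$ for $d\in C$. So $q$ vanishes on the open set $C$ if
$\Rank_p(x)=0$, and is positive on $C$ otherwise. Assume the latter.

Suppose first that $x\in C$. Since $q(tx-y)=\frac{d}{dt}p(tx-y)$, Rolle's theorem
shows that $q$ is $x$-hyperbolic, with $N\subseteq N_x(q)$ and
$e\in C\subseteq C_x(q)$. G{\aa}rding's theorem for $q$ lets us replace the
direction $x$ by $e$. In general, apply this to $x+\varepsilon e$ and let
$\varepsilon\downarrow0$. The roots in the direction $e$ converge because
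$q(e)>0$.
\end{proof}

Repeated use of the lemma gives $M_p\ge0$ on $N^n$. By Taylor's formula, the
coefficient of $\alpha^r$ in $P_\X$ is $M_p(\X_r)/\prod_i r_i!$, where the tuple
$\X_r$ contains $r_i$ copies of $x_i$. So all coefficients of $P_\X$ are
nonnegative, and keeping only that of $\alpha_1\cdots\alpha_n$ gives
\begin{equation}\label{capM}
\Capa(\X)\ge M_p(\X).
\end{equation}

Here is the key step.

\begin{lemma}\label{key}
Let $n\ge2$, let $x,y\in N$ with $\Rank_p(x)\ge1$, and let $q=D_xp$. Then
\[
\Rank_q(y)\ge\min\{\Rank_p(y),\ \Rank_p(x+y)-1\}.
\]
\end{lemma}

\begin{proof}
Suppose that $\Rank_q(y)<\Rank_p(y)$. Then the rational function
\[
f(s)=\frac{s\,q(e+sy)}{p(e+sy)}=s\tr_{e+sy}(x)
\]
has a finite limit $c\ge0$ as $s\to+\infty$. Proposition \ref{basic}(a) with
$d=e+sy$ reads $x\preceq f(s)(y+e/s)$. Since $N$ is closed,
\[
x\preceq cy .
\]
Now $c\ne0$, as $x\preceq0$ would force $\Rank_p(x)=0$. So the numerator and the
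denominator of $f$ have the same degree. As $x+y\preceq(1+c)y$,
Proposition \ref{basic}(c) gives
\[
\Rank_q(y)+1=\Rank_p(y)\ge\Rank_p(x+y).\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
For every $\X\in N^n$ the following are equivalent:
\begin{enumerate}
\item $\Rank_p(x_S)\ge|S|$ for all $S\subseteq[n]$;
\item $M_p(\X)>0$;
\item $\Capa(\X)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
$1\Rightarrow2$. If $n=1$, then $M_p(\X)=p(e)\lambda_1^e(x_1)>0$. Let $n\ge2$ and
$q=D_{x_n}p$. By Lemma \ref{rolle}, $q$ is $e$-hyperbolic of degree $n-1$ and
$x_1,\dots,x_{n-1}\in N_e(q)$. By Lemma \ref{key}, every $S\subseteq[n-1]$
satisfies
\[
\Rank_q(x_S)\ge\min\{\Rank_p(x_S),\ \Rank_p(x_{S\cup\{n\}})-1\}\ge|S|.
\]
By induction, $M_p(\X)=M_q(x_1,\dots,x_{n-1})>0$.

$2\Rightarrow3$. This is \eqref{capM}.

$3\Rightarrow1$. Put $d=e+x_{[n]\setminus S}\in C$. For $s>0$,
\[
\Capa(\X)\,s^{|S|}\le p(x_{[n]\setminus S}+sx_S)\le p(d+sx_S),
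\]
and the last polynomial has degree $\Rank_p(x_S)$ in $s$.
\end{proof}

\subsection{Sinkhorn's iteration}

What remains is the argument of Linial, Samorodnitsky and Wigderson \cite{LSW},
adapted to hyperbolic polynomials in \cite{G1}. We give it in a condensed form.

\begin{definition}[\cite{G1}]
Let $\X\in N^n$ have sum $d=x_{[n]}\in C$. Put $t_i=\tr_d(x_i)$, so that
$t_i\ge0$ and $\sum_it_i=n$. The \emph{defect} of $\X$ and its \emph{Sinkhorn
step} are
\[
DS(\X)=\sum_{i=1}^n(t_i-1)^2,\qquad
HS(\X)=\Bigl(\frac{x_1}{t_1},\dots,\frac{x_n}{t_n}\Bigr).
\]
\end{definition}

The step is defined exactly when no $x_i$ has rank zero. (If one does, then
$\Capa(\X)=0$ by Theorem \ref{main}.) The step preserves the ranks of the $x_i$,
and the new sum is $\succeq d/n$, hence in $C$. So a step that can be taken once
can be repeated indefinitely.

\begin{theorem}\label{sink}
Let $\X_0\in N^n$ have sum $d_0\in C$ and no member of rank zero, and let
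$\X_{j+1}=HS(\X_j)$. The following are equivalent:
\begin{enumerate}
\item $DS(\X_j)\le1/n$ for some $j\ge0$;
\item $\Capa(\X_0)>0$;
\item $DS(\X_j)\to0$.
\end{enumerate}
Moreover, ``$\le1/n$'' may be replaced by ``$<4/n$'', and these conditions imply
\begin{equation}\label{rate}
\sum_{j\ge0}DS(\X_j)\le2n\ln\frac{p(d_0)}{\Capa(\X_0)}.
\end{equation}
\end{theorem}

\begin{proof}
The definition of capacity gives $\Capa(HS(\X))=\Capa(\X)/\prod_it_i$. So the
capacities of the $\X_j$ are all positive or all zero.

$1\Rightarrow2$. Let $\X=\X_j$ have sum $d$ and $DS(\X)<4/n$. Since
$0\preceq x_S\preceq d$, the roots of $x_S$ in the direction $d$ lie in $[0,1]$.
The numbers $t_i-1$ add up to zero, so by the Cauchy-Schwarz inequality
\[
\Rank_p(x_S)\ge\sum_{i\in S}t_i
\ge|S|-\frac12\sum_{i=1}^n|t_i-1|
\ge|S|-\frac12\sqrt{n\,DS(\X)}>|S|-1 .
\]
Ranks are integers, so Theorem \ref{main} gives $\Capa(\X_j)>0$.

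$2\Rightarrow3$. Let $d_j$ be the sum of $\X_j$. In the direction $d_j$, the roots
of $d_{j+1}$ are positive, with sum $\sum_it_i/t_i=n$ and product
$p(d_{j+1})/p(d_j)$. The arithmetic-geometric mean inequality gives
$p(d_{j+1})\le p(d_j)$, and therefore
\[
\Capa(\X_j)\le p(d_j)\le p(d_0)\qquad\text{for all }j .
\]
On the other hand, $t-1-\ln t=\int_1^t\frac{u-1}{u}\,du\ge\frac{(t-1)^2}{2n}$
for $0<t\le n$. Hence
\[
\ln\frac{\Capa(\X_{j+1})}{\Capa(\X_j)}=\sum_{i=1}^n(t_i-1-\ln t_i)
\ge\frac{DS(\X_j)}{2n}.
\]
Summing over $j$ proves \eqref{rate}, and so $DS(\X_j)\to0$.

$3\Rightarrow1$ is clear.
\end{proof}

\section{More on mixed forms: the Newton polytope}

Question 1 of \cite{G1}, answered in \cite{G2}, asks whether every lattice point
of the Newton polytope of $P_\X$ is the exponent of one of its monomials. The
answer can be read off from Theorem \ref{main}.

\begin{corollary}
Let $\X\in N^n$, and let $r\in\mathbb{Z}_{\ge0}^n$ satisfy $\sum_ir_i=n$. Then
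$r\in\supp(P_\X)$ if and only if
\begin{equation}\label{poly}
\sum_{i\in S}r_i\le\Rank_p(x_S)\qquad\text{for all }S\subseteq[n].
\end{equation}
Consequently $\supp(P_\X)$ contains every lattice point of its convex hull.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, $r\in\supp(P_\X)$ if and only if $\X_r$ satisfies
\eqref{ER}. Consider a subfamily of $\X_r$ that uses exactly the indices in $S$.
By Proposition \ref{basic}(c) its sum has rank $\Rank_p(x_S)$, and the largest
such subfamily has $\sum_{i\in S}r_i$ members. So \eqref{ER} for $\X_r$ means
\eqref{poly} for the sets $S\subseteq\{i:r_i>0\}$. The remaining sets follow by
monotonicity of the rank. Finally, the inequalities \eqref{poly} are linear in
$r$, so they pass to the convex hull.
\end{proof}

\section{Acknowledgments}

The equivalences proved here, and the plan of an induction on the degree, are due
to Gurvits \cite{G1,G2}. The constant $4/n$ corresponds to the distance bound in
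\cite[Fact 1.3]{G2}. Proposition \ref{basic}(a) is the elementary counterpart of
Siu's inequality for nef divisors \cite[Section 2.2]{Laz}, and inequalities of
related form for Lorentzian polynomials appear in \cite{HX3}. The statement of
Lemma \ref{key} also follows from the known polymatroid structure of supports.
The contribution of this note is its direct proof, by letting the direction $d$ in
Proposition \ref{basic}(a) go to infinity along a ray. We have not found that
argument in the literature.

\end{document}
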